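\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\tperc}{T_{\mathrm{perc}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\topic}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\noindent}

\title{Mobile Geometric Graphs:\\ Percolation Time at and near Criticality}
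\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the nodes of a planar Poisson process of intensity $\lambda$ perform
independent Brownian motions, and join two nodes whenever they are within
distance $r$. The percolation time is the first time at which a target touches
an infinite component. Peres, Sinclair, Sousi and Stauffer bounded its tail for
fixed $\lambda>\lc$. We extend their theorem to the whole range
$\lambda\ge\lc$, with constants that do not depend on $\lambda$. At $\lc$ the
tail is a stretched exponential: it lies between $\exp(-t^{1-c})$ and
$\exp(-t^{c})$. For $\lc+t^{-c}\le\lambda\le2\lc$ we show that it is
$\exp(-\Theta((\lambda-\lc)^2t/\log t))$, uniformly in $\lambda$. The main step
is a concentration estimate for conditional connection probabilities at
criticality, where no nodes can be discarded.
\end{abstract}

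\section{Introduction}
A supercritical mobile network has an infinite component at all times, and a
given user soon meets it. The known estimates for this waiting time use the
excess of the intensity over its critical value as a margin of error. Here we
study what happens when that margin is small or zero.

\topic{The model}
Start from a Poisson process of intensity $\lambda$ in $\R^d$ and move its
points, called \emph{nodes}, by independent standard Brownian motions. The
configuration $\Pi_s$ at time $s$ is stationary, and we let $s$ range over
$\R$. Two nodes are adjacent while their distance is at most $r$. A
\emph{target} starts at the origin and either stays there or performs an
independent standard Brownian motion. All our results cover both cases. The
\emph{percolation time} $\tperc$ is the infimum of the times $s\ge0$ at which
the target is within distance $r$ of a node in an infinite component.

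Let $\lc$ be the critical intensity of the static graph. If $\lambda<\lc$,
then $\tperc=\infty$ almost surely \cite{BMW}. For $\lambda>\lc$ and $d\ge2$,
Peres, Sinclair, Sousi and Stauffer \cite[Theorem 1.6]{PSSS} proved that for
large $t$
\begin{equation}\label{eq:psss}
 \PP[\tperc>t]\le\exp\big(-c\lambda t/\log^{3+6/d}t\big).
\end{equation}

\topic{Statement of results}
From now on $d=2$. By scaling we take $r=2$, so that the components of the graph
correspond to those of the \emph{occupied set} $\cO$, the union of the closed
unit discs centered at the nodes. The letters $c,C$ denote positive absolute
constants, whose values may change from line to line.

\noindent{\bf At criticality.}\ \
When $\lambda=\lc$, there is almost surely no infinite component at any given
time. The target has to wait for an exceptional time, and our main theorem
bounds this wait.

\begin{theorem}\label{thm:crit}
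There are $c>0$ and $t_0$ such that, for all $\lambda\ge\lc$ and $t\ge t_0$,
\[
 \PP[\tperc>t]\le\exp(-t^{c}).
\]
If $\lambda=\lc$, then also $\PP[\tperc>t]\ge\exp(-t^{1-c})$ for $t\ge t_0$.
\end{theorem}

\noindent{\bf Near criticality.}\ \
We measure the critical window at scale $R$ by $w(R)$, the smallest
$w\ge(\log R)/R$ such that, at intensity $\lc-w$, the set $\cO$ crosses a
$3R\times R$ rectangle in the short direction with probability at most
$R^{-20}$. By Lemma~\ref{lem:window} below, $w(R)\le R^{-c}$ for large $R$.

\begin{theorem}\label{thm:near}
There are $c,C,t_0$ such that, for all $\lambda\in[\lc,2\lc]$, $t\ge t_0$ and
$R\in[t^{1/4},t^{1/2}]$,
\[
 \exp\Big(-C\,\frac{(\lambda-\lc+w(R))^2\,t}{\log(2t/R^2)}\Big)
 \le\PP[\tperc>t]\le
 \exp\Big(-c\,\frac{(\lambda-\lc)^2\,t}{\log t}\Big).
\]
\end{theorem}

The choice $R=t^{1/4}$ shows that $-\log\PP[\tperc>t]$ is of exact order
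$(\lambda-\lc)^2t/\log t$, uniformly over $\lambda-\lc\ge t^{-c}$. The choice
$R=\sqrt t$ determines it up to a factor $\log t$ whenever
$\lambda-\lc\ge w(\sqrt t)$. It also gives the lower bound in
Theorem~\ref{thm:crit}.

\begin{remark}
The constants in \eqref{eq:psss} are stated in \cite{PSSS} to depend only on
$d$. Our lower bound shows that in the plane they must also depend on
$\lambda$.
\end{remark}

We do not identify the exponent at $\lc$, and we do not treat $d\ge3$. We
expect the lower bound to be the correct one.

\begin{conjecture}
At $\lambda=\lc$ we have $-\log\PP[\tperc>t]=t^{1+o(1)}w(\sqrt t)^2$.
\end{conjecture}

If the correlation length exponent of the model is $4/3$, as predicted, this
quantity is $t^{1/4+o(1)}$.

Theorem~\ref{thm:crit} is proved by running many trials, each consisting of a
long wait and then one unit of observation. A second moment estimate shows that
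a trial succeeds with positive probability. The difficulty is that the nodes
are conserved, so density fluctuations on large scales survive the wait. At
criticality they cannot be removed by thinning. We show that, outside an event
of stretched exponentially small probability, they alter connection
probabilities by at most a constant factor, on all scales at once.
Theorem~\ref{thm:near} is then deduced from Theorem~\ref{thm:crit} by applying
a coupling argument twice.

\section{Motivation and related work}
The model was introduced by van den Berg, Meester and White \cite{BMW}. Since
\cite{PSSS}, the percolation time has been studied for scale-free networks by
Gracar and Grauer \cite{GG}, and for interacting diffusions on manifolds by
Srinivasan, Dhara and Honnappa \cite{SDH}. These estimates concern fixed
supercritical parameters. For fixed $\lambda>\lc$, the detection bound of
\cite{PSSS} shows that the order $t/\log t$ in Theorem~\ref{thm:near} cannot be
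improved. Our concern is the dependence on $\lambda$, down to the endpoint.

Exceptional times were first studied for lattice percolation with independent
resampling \cite{HPS}. Schramm and Steif \cite{SS} proved that they exist on
the critical triangular lattice, and we use their revealment inequality and
their idea of exploring interfaces. The Poisson form of the inequality is due
to Last, Peccati and Yogeshwaran \cite{LPY}; see also \cite{BPY}. Garban and
Vanneuville \cite{GV} obtained exceptional times for conservative dynamics with
long jumps. Under independent resampling, Hammond, Mossel and Pete \cite{HMP}
showed that the first exceptional time has an exponential tail.
Theorem~\ref{thm:crit} shows that this fails for Brownian nodes, whose dynamics
has no spectral gap.

Several other ideas are borrowed. Lemma~\ref{lem:grad} uses local modifications
in the manner of Aizenman and Grimmett \cite{AG}. Bounding the fluctuations of
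a conditional crossing probability by squared influences, and these by
revealment, goes back to Ahlberg, Griffiths, Morris and Tassion \cite{AGMT}; it
was developed further in \cite{ARG}. Our use of a lower envelope of the heat
kernel follows \cite[Section 5.1]{PSSS}. Section~\ref{sec:near} uses the soft
local times of Popov and Teixeira \cite{PT}, which were applied to moving
particles in \cite{GS}. The lower bound lowers the density near the target, as
in the study of occupation times by Cox and Griffeath \cite{CG}.

\section{Percolation time at criticality}\label{sec:crit}
Throughout this section $\lambda=\lc$. We write $\|x\|$ for the maximum norm on
$\R^2$ and $\|X\|_q$ for the $L^q$ norm of a random variable. Let
$\Lambda_\rho(z)=z+[-\rho,\rho]^2$. Let $A_z(\rho,R)$ be the set of
configurations in which a path of the graph joins a node of $\Lambda_\rho(z)$
to a node $x$ with $\|x-z\|\ge R$. It depends only on the nodes with
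$\rho-2\le\|x-z\|\le R+2$. If $\rho\ge R$, we take it to be the sure event. We
omit $z$ when $z=0$, and put
\[
 \pi(\rho,R)=\PP[\Pi_0\in A(\rho,R)],\qquad \pi(R)=\pi(1,R).
\]
The standard properties of $\pi$ are listed in Lemma~\ref{lem:rsw}, which also
fixes an exponent $\eta\in(0,1/4]$. A \emph{dyadic} number is one of
$1,2,4,\dots$.

Let $E$ be the event that, at some time in $[0,1]$, a node in $\Lambda_1$
belongs to an infinite component. The proof rests on two propositions. The
first is proved in Section~\ref{sec:decor}, and is used in the proof of the
second in Section~\ref{sec:conc}.

\begin{proposition}\label{pro:decor}
For all dyadic $R\ge2$ and $0<s\le1$,
\[
 \PP[\Pi_0\in A(1,R),\ \Pi_s\in A(1,R)]\le Cs^{\eta-1}\pi(R)^2 .
\]
\end{proposition}

\begin{proposition}\label{pro:conc}
There are $p,b>0$ such that, for all large dyadic $\ell$ and
$\Delta=\ell^{12}$,
\[
 \PP\big[\,\PP[E\mid\Pi_{-\Delta}]<p\,\big]\le\exp(-\ell^b).
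\]
\end{proposition}

\begin{proof}[\textbf{Proof of the upper bound in Theorem~\ref{thm:crit}}]
Adding nodes can only decrease $\tperc$, so it suffices to treat
$\lambda=\lc$. Choose $\ell$ with $2^{-12}\sqrt t<\Delta\le\sqrt t$. Run
$n=\lfloor t/(\Delta+1)\rfloor$ consecutive trials, each made of a wait of
length $\Delta$ and a period of length $1$.

Condition on the path of the target. For a given trial, let $z$ be the position
of the target at the start of the unit period. The trial is \emph{calm} if the
target stays within distance $1/2$ of $z$ during that period. It
\emph{succeeds} if the translate of $E$ to $z$ and to that period occurs. Since
$\sqrt2+1/2<2$, a calm successful trial forces $\tperc\le t$.

By Proposition~\ref{pro:conc}, outside an event of probability
$ne^{-\ell^b}$, every trial has conditional success probability at least $p$
given the history at its start. If $N$ is the number of calm trials, it follows
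that
\[
 \PP[\tperc>t]\le ne^{-\ell^b}+\EE(1-p)^N .
\]
The trials are calm independently, with a fixed positive probability. The last
term is therefore at most $e^{-cn}$.
\end{proof}

\subsection{Decorrelation}\label{sec:decor}
Let $f$ be the indicator of $A(1,R)$. We first show that Brownian motion run
for time $s$ decorrelates $f$ at least as much as resampling a proportion
$c\sqrt s$ of the nodes. We then estimate the effect of resampling.

Write $D_xf(\omega)=f(\omega\cup\{x\})-f(\omega)$ and
$f_k(x_1,\dots,x_k)=\EE D_{x_1}\cdots D_{x_k}f(\Pi_0)$. For a bounded operator
$B$ on $L^2(\R^2)$ set
\[
 \cQ(B)=\sum_{k\ge0}\frac{\lambda^k}{k!}\ip{f_k}{B^{\otimes k}f_k}.
\]
Since $|f_k|\le2^k$ and $f_k$ vanishes outside $\Lambda_{R+2}^k$, the series
converges and can be differentiated termwise. If $0\le B\le B'$ as operators,
then $\cQ(B)\le\cQ(B')$.

Let $\theta\in(0,1]$ and let $J$ be convolution with a symmetric probability
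measure. Take a Poisson process $\omega$ of intensity $\theta\lambda$. Form
$\omega'$ by displacing its nodes independently according to $J$ and adding an
independent Poisson process of \emph{fresh} nodes, of intensity
$(1-\theta)\lambda$. Put
\[
 F(\omega)=\EE[f(\omega')\mid\omega],\qquad
 \phi(y)=\EE[D_yf(\omega')\mid\omega].
\]
Then $D_xF=(J\phi)(x)$, and the expected $k$th differences of $F$ are
$J^{\otimes k}f_k$. The isometry \eqref{eq:fock} gives
$\EE F^2=\cQ(\theta J^2)$. Similarly, if $P_s$ is the heat semigroup, then
$\EE[f(\Pi_0)f(\Pi_s)]=\cQ(P_s)$. Applying \eqref{eq:fock} to $\phi(y)$ and
$\phi(y')$ shows that along a smooth family $B_u=\theta_uJ_u^2$,
\begin{equation}\label{eq:deriv}
 \frac{d}{du}\cQ(B_u)
 =\sum_{k\ge0}\frac{\lambda^{k+1}}{k!}
 \ip{f_{k+1}}{(\dot B_u\otimes B_u^{\otimes k})f_{k+1}}
 =\lambda\,\EE\ip{\phi}{\dot B_u\phi}.
\end{equation}
Let $\kappa$ denote the uniform density on the disc of radius $a$, and also
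convolution with it.

\begin{lemma}\label{lem:grad}
There are $a_0,c_1\in(0,1/8]$, independent of $R$, with the following property.
If $a\le a_0$, $\theta\in[1-a,1]$, and the displacements under $J$ have length
at most $a$, then
\[
 \EE\ip{\phi}{(I-\kappa)\phi}\ge c_1a\,\EE\ip\phi\phi .
\]
\end{lemma}

\begin{proof}
Fix $z\in\Z^2$. Let $\xi$ consist of the images of the nodes of $\omega$
outside $\Lambda_8(z)$, together with the fresh nodes outside $\Lambda_8(z)$.
Let $\Gamma_z$ be the conditional probability, given $\omega$, that $f(\xi)=0$
and $f(\xi\cup\sigma)=1$ for some finite $\sigma\subset\Lambda_9(z)$. It is
independent of $\omega\cap\Lambda_8(z)$, and $0\le\phi\le\Gamma_z$ on
$\Lambda_4(z)$.

\emph{Step 1.} We show that
\begin{equation}\label{eq:absorb}
 \sum_z\EE\Gamma_z^2\le C\,\EE\ip\phi\phi .
\end{equation}
Tile $\Lambda_{12}(z)$ by squares of side $1/2$, and let $S_1,\dots,S_m$ be the
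concentric squares of side $1/4$. Suppose that a configuration contains $\xi$
and has a node in every tile. These nodes are connected to each other, and each
possible neighbor of $\sigma$ is adjacent to one of them. They meet $\Lambda_1$
or $\{\|x\|\ge R\}$ whenever $\sigma$ does. So the value of $f$ on this
configuration is at least $f(\xi\cup\sigma)$.

Let $\omega^0=\omega\setminus\Lambda_8(z)$. Obtain $\omega^i$ from
$\omega^{i-1}$ by adding a uniform point of $S_i$ if $S_i$ is empty. As
$a\le1/8$, the image of $\omega^m$ meets every tile. With probability at least
$c$ there is no fresh node in $\Lambda_8(z)$, and hence
$F(\omega^m)-F(\omega^0)\ge c\Gamma_z$. The law of each $\omega^i$ has density
at most $C$ with respect to the law of $\omega$. Telescoping therefore gives
\[
 \EE\Gamma_z^2\le C\,\EE\int_{\Lambda_{12}(z)}(D_xF)^2dx .
\]
Since $D_xF=(J\phi)(x)$ and $J$ is a contraction, \eqref{eq:absorb} follows.

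\emph{Step 2.} Define $\tilde\phi$ in the same way as $\phi$, but with the
fresh nodes in $\Lambda_8(z)$ discarded. These nodes are independent of $\xi$,
and are present with probability at most $Ca$. So on $\Lambda_4(z)$ we have
$0\le\tilde\phi\le\Gamma_z$ and $|\phi-\tilde\phi|\le Ca\Gamma_z$.

Let $\mathcal A$ be the union of the lines of the integer lattice and the
circles of radius $2$ around the nodes of $\omega\cap\Lambda_8(z)$. Almost
surely these curves are in general position and contain none of the nodes. They
cut $\Lambda_4(z)$ into finitely many faces. If $y$ is at distance more than
$a$ from $\mathcal A$, its face determines its lattice square and which
displaced nodes are adjacent to it. So on the part of a face $W$ at distance
more than $a$ from $\mathcal A$, the function $\tilde\phi$ equals a constant
$v(W)$.

For small $a$, some face has $v(W)=0$. Indeed, if $\omega$ has a node $x$ in
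$\Lambda_4(z)$, at distance more than $2a$ from $\mathcal A$, then a node added
at $x$ can be replaced in any path by the image of $x$. If $\omega$ has no node
in $\Lambda_4(z)$, then a node added near $z$ is isolated.

Put
\[
 \cE_z(\psi)=\iint_{\Lambda_4(z)^2}\kappa(y-y')(\psi(y)-\psi(y'))^2dy\,dy'.
\]
On a disc of radius $4a$, the corresponding double integral is at least
$c\int(\psi-\bar\psi)^2$, where $\bar\psi$ is the mean of $\psi$ on the disc.
This Poincar\'e inequality follows by chaining and is scale invariant. Suppose
that the faces $W,W'$ share an arc. For small $a$ we can place of the order of
$1/a$ disjoint such discs along the arc, and each contributes at least
$ca^2(v(W)-v(W'))^2$ to $\cE_z(\tilde\phi)$. Any face can be reached from a
face with $v=0$ by crossing finitely many arcs.

Consequently there is $\tau_z>0$, depending only on $(\omega-z)\cap\Lambda_8$,
such that for $a\le\tau_z$ we have
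$\cE_z(\tilde\phi)\ge\tau_za\max_Wv(W)^2$, and the $a$-neighborhood of
$\mathcal A$ has area at most $a/\tau_z$ in $\Lambda_4(z)$. The same value
works for all nearby configurations, so $\tau_z$ can be chosen measurably. Since
$\cE_z(\phi-\tilde\phi)\le Ca^2\Gamma_z^2$, we obtain for $a\le\tau\le1$ that
\[
 \int_{\Lambda_4(z)}\phi^2\le\frac{C}{\tau a}\cE_z(\phi)
 +C\Big(\frac a\tau+\one\{\tau_z<\tau\}\Big)\Gamma_z^2 .
\]
Take expectations, use the independence of $\tau_z$ and $\Gamma_z$, and sum
over $z$. By \eqref{eq:absorb},
\[
 \EE\ip\phi\phi\le\frac C{\tau a}\EE\ip\phi{(I-\kappa)\phi}
 +C\Big(\frac a\tau+\PP[\tau_z<\tau]\Big)\EE\ip\phi\phi .
\]
As $\tau\to0$, $\PP[\tau_z<\tau]\to0$ uniformly in $\theta$, because the laws
of $\omega\cap\Lambda_8(z)$ have bounded densities with respect to the law for
$\theta=1$. Choose $\tau$, and then $a_0$, so that the last coefficient is at
most $1/2$.
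\end{proof}

\begin{lemma}\label{lem:compare}
There is $c_2>0$ such that $\cQ(P_s)\le\cQ((1-c_2\sqrt s)I)$ for $0<s\le1$.
\end{lemma}

\begin{proof}
Let $a=a_0\sqrt s$. For $0\le u\le1/4$ put $J_u=I-u(I-\kappa)$ and
$\theta_u=1-\frac12c_1a(\frac14-u)$. We have $I/2\le J_u\le I$ and
$\theta_u\ge1/2$, so
\[
 \dot B_u=\tfrac12c_1aJ_u^2-2\theta_uJ_u(I-\kappa)
 \le\tfrac12\big(c_1aI-(I-\kappa)\big).
\]
By \eqref{eq:deriv} and Lemma~\ref{lem:grad},
$\cQ(B_{1/4})\le\cQ(B_0)=\cQ((1-c_1a/8)I)$. The Fourier transform of $\kappa$
satisfies $1-\hat\kappa(k)\le a^2|k|^2/2$, and $1-x\ge e^{-2x}$ on $[0,1/2]$.
Hence $B_{1/4}=J_{1/4}^2\ge P_{a^2}\ge P_s$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{pro:decor}}]
Let $\rho=2^m\in[4/s,8/s]$ and $R=2^n$. If $R<8\rho$, then the probability in
question is at most $\pi(R)\le Cs^{-1/2}\pi(R)^2$ by Lemma~\ref{lem:rsw}(a).
Assume that $R\ge8\rho$.

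Choose $U$ uniformly in $[1,2]$ and set $\rho_j=2^jU$. Independently, choose a
ray from the origin with uniform direction. Let $\mathbb A_j$ be the closed
square annulus between $\partial\Lambda_{\rho_j}$ and
$\partial\Lambda_{\rho_{n-1}}$. Let $h$ indicate that $\cO$ crosses
$\mathbb A_{m+1}$, and let $\bar h$ be its average over $U$. Then
$f\le\one_{A(1,\rho)}\bar h$, the two factors depend on disjoint regions, and
$\EE h\le C\pi(\rho,R)$.

We compute $h$ by testing whether $\mathbb A_j$ is crossed, for
$j=n-2,\dots,m+1$ in turn, and stopping at the first failure. Let $K_j$ be the
union of $\partial\mathbb A_j$ and the part of the ray in $\mathbb A_j$. Let
$Z_j$ be the component of $K_j\cup(\partial\cO\cap\mathbb A_j)$ that contains
$K_j$. Starting from $K_j$, we discover $Z_j$ by revealing the lattice squares
within distance $2$ of the part already found.

This decides the test. Indeed, each component $W$ of $\mathbb A_j\setminus Z_j$
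is simply connected. A thin collar of $\partial W$ in $W$ is connected and
avoids $\partial\cO$. If an occupied crossing enters $W$, the collar is
therefore occupied, and so is $\partial W$. The crossing can then be rerouted
along $\partial W$. Thus $\mathbb A_j$ is crossed if and only if $Z_j\cap\cO$
contains a crossing.

Suppose that a point $y$, with $L=\|y\|$, is revealed at stage $j$. Then
$\rho\le L\le2R$ and $\rho_j\le2L$. If $4L<R/2$, the previous test was passed,
so $\cO$ joins $\Lambda_{4L}$ to $\partial\Lambda_{R/2}$. Let $\varrho$ be the
minimum of $L/2$ and the distance, in the maximum norm, from $y$ to the ray and
to the contours $\partial\Lambda_{\rho_i}$. If $\varrho>4$, then $\partial\cO$
joins $\Lambda_4(y)$ to $\partial\Lambda_\varrho(y)$. This provides an occupied
arm and excludes a circuit in the interior of $\cO$. By the Harris--FKG
inequality and Lemma~\ref{lem:rsw}, its probability given the randomization is
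at most
\[
 C\pi(\varrho)\varrho^{-\eta}\le C\pi(L)L^{-\eta}(L/\varrho)^{3/4}.
\]
The right side exceeds a positive constant when $\varrho\le4$, so it covers
that case too. The two connection events depend on disjoint regions, and
$\PP[\varrho\le x]\le Cx/L$. Hence each point is revealed with probability at
most
\[
 \delta=C\pi(R)\rho^{-\eta}.
\]

Let $\theta=1-c_2\sqrt s$. The quantity $\cQ(\theta I)$ equals
$\EE[f(\omega')f(\omega'')]$, where $\omega'$ and $\omega''$ share $\omega$ and
have independent fresh nodes. By Lemma~\ref{lem:compare}, the factorization
above, and Lemma~\ref{lem:reveal},
\[
 \cQ(P_s)\le\pi(\rho)\Big((\EE h)^2+\delta\,\EE h\sum_{k\ge1}k\theta^k\Big)
 \le C\pi(R)^2\big(\rho^{1/2}+\rho^{-\eta}s^{-1}\big).
\]
Since $\rho$ is of order $1/s$, this proves the proposition.
\end{proof}

\subsection{Concentration}\label{sec:conc}
\topic{Proof overview}
After a long wait, almost every node is uniformly distributed in a cell of side
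$\ell$, and the past is felt only through the cell counts and the few remaining
nodes. We reveal this information gradually, so that connection probabilities
become martingales. Their quadratic variation is controlled by revealment, and
revealment is itself a conditional connection probability at a smaller scale.
This gives an induction over scales. A box around the origin is left out of the
induction and handled by monotonicity at the end.

\topic{Full proof}
The paths $\gamma:[0,1]\to\R^2$ of the nodes form a Poisson process, whose
intensity we call $\nu$. The squares of the lattice $\ell\Z^2$ are called
\emph{cells}. Declare each node \emph{mixed}, independently, with probability
$1-\ell^{-4}$. The \emph{label} of a mixed node is the cell containing
$\gamma(0)$. The label of any other node is the point $\gamma(0)$. Let $\cG$ be
the $\sigma$-field of all labels. Let $\cG_*$ be that of the labels of nodes
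starting outside $\Lambda_{\rho_0}$, where $\rho_0=64\ell$. We set
\[
 \alpha=\eta/32,\qquad b=\alpha/10,\qquad
 q=\text{the largest even integer at most }\ell^b .
\]
No constant below depends on $\ell$, which is always assumed to be large.

Call a path \emph{tame} if
$\sup_s\|\gamma(s)-\gamma(0)\|\le\max(\|\gamma(0)\|,\ell)/10$, and \emph{wild}
otherwise. Gaussian tail bounds give, for $s\in[0,1]$ and $\rho\ge\ell$,
\begin{equation}\label{eq:wild}
 \int_{\text{wild}}(1+\|\gamma(s)\|)\,d\nu\le Ce^{-c\ell^2},\qquad
 \nu(\gamma\text{ wild},\ \|\gamma(s)\|\ge\rho)\le Ce^{-c\rho^2}.
\end{equation}
Let $\tilde\Pi_s$ be the configuration of tame nodes. For $s,s'\in[0,1]$,
possibly equal, define
\[
 H(\rho,R)=\{\tilde\Pi_s\in A(\rho,R),\ \tilde\Pi_{s'}\in A(\rho,R)\},\qquad
 \beta(\rho,R)=\PP[H(\rho,R)],
\]
and $F(\rho,R)=\PP[H(\rho,R)\mid\cG_*]$. If $R\ge2\ell$, this event ignores the
nodes starting outside $\Lambda_{1.2R}$. If $\rho\ge2\ell$, it ignores those
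starting inside $\Lambda_{0.8\rho}$.

By \eqref{eq:wild}, the box-crossing lower bounds remain valid for
$\tilde\Pi_s$. Adding circuits and crossings at both times, and using the
Harris--FKG inequality for the process of paths, we get
$\beta(\rho,R)\ge c$ when $R\le2^{10}\rho$, and
\begin{equation}\label{eq:glue}
 \beta(\rho,2^{j-4})\,\beta(2^{j+5},R)\le C\beta(\rho,R)
 \qquad\text{when }\max(\rho_0,\rho/4)\le2^j\le R .
\end{equation}
Finally, put
\[
 \delta(R)=\sup_{z\in\R^2,\,s\in[0,1]}
 \big\|\PP[\Pi_s\in A_z(6,R)\mid\cG]\big\|_q .
\]
The next lemma starts the induction.

\begin{lemma}\label{lem:base}
We have $\delta(\ell)\le\ell^{-4\alpha}$.
\end{lemma}

\begin{proof}
Let $L=\ell^{1/4}$. Let $F_y$ be the conditional probability, given $\cG$, that
the mixed nodes realize $A_y(6,L)$ at time $s$. Adding a mixed node to a cell
changes $F_y$ by at most the probability that this node lies in
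$\Lambda_{L+2}(y)$ at time $s$. That probability is at most $CL^2/\ell^2$, and
its integral against the intensity of the labels is at most $CL^2$.
Lemma~\ref{lem:moment} gives
\[
 \|F_y\|_q\le\pi(6,L)+Cq\ell^{-1/2}\le C\ell^{-\eta/4}.
\]

Let $N$ be the number of unmixed nodes in $\Lambda_{2\ell}(z)$ at time $s$.
Then $\PP[N>q]\le(C\ell^{-2})^q$. Suppose that $N\le q$ and that $A_z(6,\ell)$
occurs. Cut a self-avoiding path realizing this event at its unmixed nodes.
Since $(q+1)(L+2)<\ell$, the mixed nodes realize $A_y(6,L)$, where $y$ is $z$
or one of those $N$ nodes. Condition on the unmixed paths, which are
independent of the mixed ones. The inequalities of Jensen and Minkowski then
give
\[
 \delta(\ell)\le C\ell^{-2}+C(q+1)\ell^{-\eta/4}\le\ell^{-\eta/8}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:induct}
The following hold for all dyadic $\rho,R$ and all $s,s'\in[0,1]$.
\begin{enumerate}
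\item[(i)] If $R\ge\ell$, then $\delta(R)\le R^{-\alpha}$.
\item[(ii)] If $R\ge2^{10}\rho$, then
$\|F(\rho,R)-\beta(\rho,R)\|_q\le\beta(\rho,R)/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $R$ and, for each $R$, downward induction on $\rho$. For
the pairs already treated, and trivially for those with $R\le2^{10}\rho$, we
have
\begin{equation}\label{eq:hyp}
 \|F(\rho,R)\|_q\le K\beta(\rho,R)
\end{equation}
with an absolute constant $K$.

\emph{Proof of (i).} For $R\le\ell^4$ this follows from Lemma~\ref{lem:base}.
Let $R>\ell^4$. By invariance under $\ell\Z^2$ we may assume that
$z\in\Lambda_\ell$. Take a dyadic $\rho\in[\sqrt R,2\sqrt R]$ and take $s'=s$.
If $\Pi_s\in A_z(6,R)$, then either $H(\rho,R/2)$ occurs or some wild node lies
outside $\Lambda_{\rho/2}$ at time $s$. The event $H(\rho,R/2)$ ignores the
nodes starting in $\Lambda_{\rho_0}$. So \eqref{eq:hyp} and \eqref{eq:wild}
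give
\[
 \delta(R)\le K\pi(\rho,R/2)+(Ce^{-cR})^{1/q}\le CR^{-\eta/2}\le R^{-\alpha}.
\]

\emph{Proof of (ii).} Write $H=H(\rho,R)$ and $\beta=\beta(\rho,R)$. Give each
label in $\cG_*$ an independent uniform time in $[0,1]$, and let $\cG_u$ be
generated by the labels whose time is at most $u$. Let $\phi_u(\gamma)$ be the
conditional probability, given $\cG_u$, that $H$ fails but holds after the path
$\gamma$ is added. The function $D_u$ of Lemma~\ref{lem:moment}, for
$F(\rho,R)$, is the average of $\phi_u$ over the paths with a given label. By
Jensen's inequality it suffices to bound $\phi_u$ in $L^\infty$ and in
$L^2(\nu)$.

Let $Y_j$ be the set of tame paths with $2^j<\|\gamma(0)\|\le2^{j+1}$. Only
indices with $\max(\rho_0,\rho/4)\le2^j\le R$ contribute. Fix one, and put
\[
 W=\{2^{j-3}<\|x\|\le2^{j+4}\},\qquad
 H^-=H(\rho,2^{j-4}),\qquad H^+=H(2^{j+5},R).
\]
Then $H\subset H^-\cap H^+$. The events $H^-$ and $H^+$ depend on the nodes
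starting in the inner and outer components of the complement of $W$,
respectively. Set $F^\pm=\PP[H^\pm\mid\cG_u]$ and
\[
 \delta_j=2\max_{z,\sigma}
 \PP[\tilde\Pi_\sigma\in A_z(6,2^{j-2})\mid\cG_u],
\]
where $\sigma\in\{s,s'\}$ and $z$ ranges over the points of $\Z^2$ with
$0.8\cdot2^j\le\|z\|\le2.3\cdot2^j$. The events in this maximum depend only on
nodes starting in $W$. The three regions are unions of cells, so the three
kinds of event are independent given $\cG_u$, and $F^-,F^+,\delta_j$ are
independent random variables. By Jensen's inequality, \eqref{eq:hyp},
\eqref{eq:glue} and part (i) at smaller scales,
\begin{equation}\label{eq:three}
 \|F^-\|_q\|F^+\|_q\le C\beta,\qquad
 \|\delta_j\|_q\le2(C4^j)^{1/q}\delta(2^{j-2})\le C2^{-\alpha j/2}.
\end{equation}

We claim that
\begin{equation}\label{eq:phi}
 \sup_{Y_j}\phi_u\le\delta_jF^-F^+,\qquad
 \int_{Y_j}\phi_u^2\,d\nu\le\frac{\delta_j}{1-u}(F^-F^+)^2 .
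\end{equation}
Let $M=\{2^{j-1}<\|x\|<2^{j+2}\}$. Since $R\ge2^{10}\rho$, every path of the
graph realizing $A(\rho,R)$ has a node outside $M$. So if adding $\gamma\in Y_j$
makes $H$ occur, then $H^-\cap H^+$ occurs, and at one of the two times a
neighbor of $\gamma$ is connected to the complement of $M$. This proves the
first bound.

For the second, condition on $\cG_u$ and on all paths starting outside $W$. The
tame paths starting in $W$ whose labels are not yet known form a Poisson
process, with intensity $(1-u)\nu$ on $Y_j$. Group these paths into blocks
according to the lattice squares containing $\gamma(s)$ and $\gamma(s')$. The
paths with known labels serve as independent extra randomness.

At each of the two times, reveal the nodes outside $M$, and then explore their
components square by square. This determines $H$. A block meeting $Y_j$ is
revealed only if one of the two corresponding arm events in the definition of
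$\delta_j$ occurs. By Lemma~\ref{lem:reveal} with $k=1$, the version of
$\phi_u$ under the present conditioning has $L^2(Y_j,\nu)$ norm at most
$(\delta_j/(1-u))^{1/2}\one_{H^-\cap H^+}$. Averaging over the paths starting
outside $W$ proves \eqref{eq:phi}.

Since $\nu(Y_j)\le C4^j$, it follows from \eqref{eq:three} and \eqref{eq:phi}
that
\[
 \Big\|\sup_{Y_j}\phi_u\Big\|_q\le C\beta2^{-\alpha j/2},\qquad
 \Big\|\int_{Y_j}\phi_u^2\,d\nu\Big\|_{q/2}
 \le C\beta^22^{-\alpha j/2}\min\Big(\frac1{1-u},4^j\Big).
\]
The minimum has integral at most $Cj$ over $u\in[0,1]$. Summing over
$2^j\ge\rho_0$ and applying Lemma~\ref{lem:moment}, we obtain
\[
 \|F(\rho,R)-\beta\|_q^2\le
 C\beta^2\big(q^2\ell^{-\alpha}+q\ell^{-\alpha/3}\big)\le\beta^2/64.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:outer}
There is $p_0>0$ such that
$\PP\big[\,\PP[E\mid\cG_*]<p_0\,\big]\le2\cdot4^{-q}$.
\end{lemma}

\begin{proof}
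For dyadic $R\ge2^{10}$ let
$X=\int_0^1\one\{\tilde\Pi_s\in A(1,R)\}\,ds$. If
$\Pi_s\cup\{x\}\in A(1,R)$, then $\Pi_s\in A(\|x\|+2,R)$. So the Mecke formula,
Lemma~\ref{lem:rsw} and \eqref{eq:wild} give
\[
 \PP[\Pi_s\in A(1,R),\ \tilde\Pi_s\notin A(1,R)]
 \le\int_{\text{wild}}\pi(\|\gamma(s)\|+2,R)\,d\nu\le\pi(R)/2 .
\]
Thus $\EE X\ge\pi(R)/2$, while Proposition~\ref{pro:decor} gives
$\EE X^2\le C\pi(R)^2$. Integrating Lemma~\ref{lem:induct}(ii) over the times
yields
\[
 \big\|\EE[X\mid\cG_*]-\EE X\big\|_q\le\EE X/8,\qquad
 \big\|\EE[X^2\mid\cG_*]\big\|_q\le2\,\EE X^2 .
\]
Outside an event of probability $2\cdot4^{-q}$ we therefore have
$\EE[X\mid\cG_*]\ge\EE X/2$ and $\EE[X^2\mid\cG_*]\le8\,\EE X^2$. The
Cauchy--Schwarz inequality then gives $\PP[X>0\mid\cG_*]\ge p_0$, for an
absolute constant $p_0$.

The sets $\{s\in[0,1]:\Pi_s\in A(1,R)\}$ are compact, since only finitely many
nodes visit a bounded set during $[0,1]$. They decrease with $R$. Hence the
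events that they are nonempty decrease to $E$, and the lemma follows on letting
$R\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{pro:conc}}]
Let $g_\Delta(x,y)$ be the heat kernel. For a square $Q$ put
$g_\Delta(x,Q)=\min_{y\in Q}g_\Delta(x,y)$. If $Q$ has diameter $D$ and
$y\in Q$, then
$g_\Delta(x,Q)\ge(2\pi\Delta)^{-1}\exp(-(|x-y|+D)^2/(2\Delta))$. Hence
\begin{equation}\label{eq:envelope}
 I_Q:=\int g_\Delta(x,Q)\,dx\ge1-CD/\sqrt\Delta .
\end{equation}
Merge the cells of $Q_0=\Lambda_{\rho_0}$ into a single cell. Then
$I_Q\ge1-\ell^{-4}$ for every cell. If a node moves from $x$ at time $-\Delta$
to $y\in Q$ at time $0$, declare it mixed with probability
\[
 \frac{(1-\ell^{-4})\,g_\Delta(x,Q)}{I_Q\,g_\Delta(x,y)}\le1 .
\]
The intensity of mixed pairs $(x,y)$ is
$\lambda(1-\ell^{-4})g_\Delta(x,Q)/I_Q$, which does not depend on $y\in Q$. So
this marking has, at time $0$, the law used above. Moreover, given
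$\Pi_{-\Delta}$ and the labels, the mixed nodes are independent and uniform in
their cells.

Let $\Psi(n)$ be the conditional probability of $E$ given $\cG_*$, when $Q_0$
initially contains exactly $n$ independent uniform nodes. It increases with
$n$, and $\PP[E\mid\cG_*]$ is its average over a Poisson variable of mean
$\mu=\lambda|Q_0|$. Put $n_*=\lceil\mu+\sqrt{2\mu/p_0}\rceil$, and let $B$ be
the exceptional event of Lemma~\ref{lem:outer}. By Chebyshev's inequality,
$\Psi(n_*)\ge p_0/2$ outside $B$. If $N$ is the number of mixed nodes in $Q_0$,
then discarding the other nodes of $Q_0$ gives
\begin{equation}\label{eq:final}
 \PP[E\mid\Pi_{-\Delta}]\ge\EE[\Psi(N)\mid\Pi_{-\Delta}]
 \ge\frac{p_0}2\big(\PP[N\ge n_*\mid\Pi_{-\Delta}]-\PP[B\mid\Pi_{-\Delta}]\big).
\end{equation}

Given $\Pi_{-\Delta}$, the variable $N$ is a sum of independent Bernoulli
variables, with parameters
\[
 \chi(x)=(1-\ell^{-4})|Q_0|\,g_\Delta(x,Q_0)/I_{Q_0}\le C\ell^{-10},
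 \qquad x\in\Pi_{-\Delta}.
\]
The sum of these parameters has mean at least $\mu-1$, and
$\lambda\int\chi^2\le C\ell^{-8}$. By Lemma~\ref{lem:tail}, the sum is at least
$\mu-2$ outside an event of probability $\exp(-c\ell^8)$. In that case the
Berry--Esseen theorem gives $\PP[N\ge n_*\mid\Pi_{-\Delta}]\ge p_1$, for an
absolute constant $p_1>0$. By Markov's inequality,
$\PP[B\mid\Pi_{-\Delta}]\le p_1/2$ outside an event of probability $C4^{-q}$.
The proposition follows from \eqref{eq:final}, with $p=p_0p_1/4$.
\end{proof}

\section{Percolation time near criticality}\label{sec:near}
We now prove Theorem~\ref{thm:near}, and we indicate the intensity by a
subscript. We begin with a static estimate. Bounds of this kind on the critical
window are known \cite{ATT,LPY}; we give a proof of the form we need.

\begin{lemma}\label{lem:window}
Let $R$ be large and $0\le w\le\lc/2$, and consider a $3R\times R$ rectangle.
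Each of the following has probability at most $\exp(-cwR^{\eta/2})$: an
occupied crossing in the short direction at intensity $\lc-w$, and a vacant
crossing in the short direction at intensity $\lc+w$.
\end{lemma}

\begin{proof}
Let $h$ be the indicator of either event, and let $P(\lambda)=\EE_\lambda h$,
with $\lambda$ on the relevant side of $\lc$. The box-crossing property gives
$P\le1-c$. To compute $h$, choose a uniform segment across the rectangle,
parallel to its long sides, and explore the components of the relevant type
that meet it. By Lemma~\ref{lem:rsw} and monotonicity, each point is revealed
with probability at most $CR^{-\eta}$.

Let $W_k$ be the $k$th term of \eqref{eq:fock} for $\EE h^2$. Russo's formula
for Poisson processes and Lemma~\ref{lem:reveal} give, for $K\ge1$,
\[
 \lambda|P'|=\lambda\int\EE(D_xh)^2dx=\sum_kkW_k
 \ge K\big(P(1-P)-CK^2R^{-\eta}P\big).
\]
Take $K$ to be a small multiple of $R^{\eta/2}$ and integrate from $\lc$.
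\end{proof}

\subsection{Upper bound}
The following lemma bounds the tail at time $t$ in terms of the tail at a
shorter time.

\begin{lemma}\label{lem:rec}
There is $c_0\in(0,1)$ with the following property for all large $t$. Let
$\lambda=\lc+w\le2\lc$, and suppose that
$n=\lfloor c_0w^2t/\log^2t\rfloor\ge1$. Put $\tau=t/(2n)$ and
$\varepsilon=\PP_{\lc+w/4}[\tperc\ge\tau]$. Then
\[
 \PP_\lambda[\tperc>t]\le(\varepsilon+1/t)^{n/2}+t^{-n}+e^{-t}.
\]
\end{lemma}

\begin{proof}
The assumptions imply that $w\ge t^{-1/2}$ and
$w^2\tau\ge(\log t)^2/(2c_0)$. Let $R=\lceil t^K\rceil$, for a large absolute
constant $K$.

\emph{Step 1: long paths are in an infinite component.} We claim that, outside
an event of probability $e^{-t}$, the target stays in $\Lambda_{R/10}$ up to
time $t$, and at all these times $\cO$ contains a circuit in $\Lambda_R$ that
surrounds $\Lambda_{R/2}$ and is connected to infinity.

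The assertion about the target is a Gaussian tail bound. For the circuit,
divide time into steps of length $t^{-2}$ and let $\sigma=w/(100\lc)$. In a
given step, discard the nodes that move farther than $\sigma$; their proportion
is $o(w)$. Place discs of radius $1-\sigma$ at the initial positions of the
others. These discs stay inside $\cO$ throughout the step, and after rescaling
they form a model of intensity at least $\lc+w/2$. The circuit and its
connection to infinity are provided by long crossings of boundedly many
$3L\times L$ rectangles for each $L=2^jR/100$, $j\ge0$. By
Lemma~\ref{lem:window}, one of these crossings fails with probability at most
$C\sum_j\exp(-cw(2^jR)^{\eta/2})$. This is at most $e^{-2t}$ when $K$ is large,
and a union bound over the steps proves the claim.

\emph{Step 2: most trials start with enough nodes.} Let $t_k=2k\tau$. For
$0\le k<n$, call the trial $[t_k,t_{k+1}]$ \emph{good} if
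\[
 \sum_{x\in\Pi_{t_k}}g_\tau(x,Q)>\lc+w/2
 \quad\text{for every unit lattice square }Q\subset\Lambda_{2R}.
\]
By \eqref{eq:envelope}, each of these sums has mean at least $\lc+3w/4$. Fix
$m=\lceil n/2\rceil$ trials and a square $Q_k$ for each of them. The total of
the $m$ sums is the sum, over the Poisson process of paths, of
$\Psi(\gamma)=\sum_kg_\tau(\gamma(t_k),Q_k)$. By the Chapman--Kolmogorov
equation, the integral of $\Psi^2$ against the intensity of the paths is at most
\[
 \sum_{k,k'}\frac{C}{2\tau+|t_k-t_{k'}|}\le\frac{Cm\log t}{\tau}.
\]
Lemma~\ref{lem:tail} and a union bound show that at least $m$ trials are bad
with probability at most
\[
 2^n(CR^2)^m\exp(-cmw^2\tau/\log t).
\]
This is at most $t^{-n}$ when $c_0$ is small.

\emph{Step 3: a good trial usually succeeds.} Say that a trial \emph{succeeds}
if, at some time in its second half, the target is outside $\Lambda_{R/10}$ or
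is within distance $2$ of a node connected to the complement of $\Lambda_R$.
Condition on the history up to the start of a good trial. Choose finitely many
nodes that already satisfy the inequalities defining goodness, and apply
Lemma~\ref{lem:soft} to their positions at the midpoint of the trial.

By Lemma~\ref{lem:tail}, the function $\sum_i\xi_ig_\tau(x_i,\cdot)$ is at
least $\lc+w/4$ throughout $\Lambda_{2R}$, except with probability
$CR^2e^{-cw^2\tau}=o(1/t)$. When this holds, the configuration at the midpoint
contains the restriction to $\Lambda_{2R}$ of a Poisson process of intensity
$\lc+w/4$ that is independent of the conditioning. Let the nodes of that
process continue by the same Brownian motions where they coincide with ours,
and independently otherwise. Except with probability $o(1/t)$, none of its
nodes starting outside $\Lambda_{2R}$ reaches $\Lambda_{R+2}$ within time
$\tau$. So the trial fails with conditional probability at most
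$\varepsilon+1/t$.

The probability that there are at least $n/2$ good trials and that they all
fail is therefore at most $(\varepsilon+1/t)^{n/2}$. On the event of Step 1, a
successful trial gives $\tperc\le t$.
\end{proof}

\begin{proof}[\textbf{Proof of the upper bound in Theorem~\ref{thm:near}}]
We keep the notation of Lemma~\ref{lem:rec}. If $n=0$, then
$w^2t/\log t\le C\log t$, and the upper bound of Theorem~\ref{thm:crit} is
enough. Otherwise $\tau\ge c\log^2t$, so that bound gives $\varepsilon\le1/4$.
The lemma yields a first estimate, valid for all large $t$ and all
$w\in[0,\lc]$:
\begin{equation}\label{eq:first}
 \PP_{\lc+w}[\tperc>t]\le C\exp(-cw^2t/\log^2t).
\end{equation}
We use it to show that in fact $\varepsilon\le1/t$. If $\tau\ge(\log t)^{K'}$,
for a large constant $K'$, this follows from Theorem~\ref{thm:crit}. If not,
apply \eqref{eq:first} at time $\tau/2$ with $w/4$ in place of $w$. It gives
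\[
 \varepsilon\le C\exp\big(-c(\log t)^2/(\log\log t)^2\big)\le1/t .
\]
Since $n\log t\le t$, a second use of the lemma gives
$\PP_\lambda[\tperc>t]\le t^{-n/4}$, as required.
\end{proof}

\subsection{Lower bound}
\begin{proof}[\textbf{Proof of the lower bounds in Theorems~\ref{thm:crit}
and~\ref{thm:near}}]
Let $\lambda'=\lc-2w(R)$, and define $\sigma$ by
$\lambda'(1+\sigma)^2=\lc-w(R)$. Then $ct^{-1/2}\le\sigma\le1$. Put
$L=(1+\sigma)R$, and let $B$ be the event that $\cO$ does not cross the annulus
$\Lambda_{3L/2}\setminus\Lambda_{L/2}$ at any time in $[0,2t]$.

At intensity $\lambda'$, enlarge the discs to radius $1+\sigma$. A crossing of
the annulus contains a short crossing of one of four $3L\times L$ rectangles.
By scaling and the definition of $w(R)$, the enlarged discs cross the annulus
at a given time with probability at most $4R^{-20}\le4t^{-5}$. Apply this at
the multiples of $t^{-2}$. With probability tending to $1$, no node that visits
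$\Lambda_{2L}$ moves farther than $\sigma$ between two such consecutive times.
Hence $\PP_{\lambda'}[B]\ge1/2$.

The event $B$ depends only on the paths that visit $\Lambda_{2L}$ by time
$2t$. Their number is Poisson with mean $\lambda V$, where $V$ is the expected
area swept out by a copy of $\Lambda_{2L}$ moving by Brownian motion for time
$2t$. Scaling and Spitzer's estimate for the planar Wiener sausage \cite{Sp}
give $V\le Ct/\log(2t/R^2)$. On these paths, the density of $\PP_{\lambda'}$
with respect to $\PP_\lambda$ has second moment
$\exp(V(\lambda-\lambda')^2/\lambda)$. By the Cauchy--Schwarz inequality,
\[
 \PP_\lambda[B]\ge\tfrac14\exp\big(-V(\lambda-\lambda')^2/\lambda\big).
\]
Independently, the target stays in $\Lambda_{L/4}$ up to time $2t$ with
probability at least $\exp(-Ct/R^2)$. Together these two events force
$\tperc>t$. Since $w(R)\ge(\log R)/R$, the factors $1/4$ and $\exp(-Ct/R^2)$
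are absorbed in the bound stated in Theorem~\ref{thm:near}. Taking
$\lambda=\lc$ and $R=\sqrt t$ completes the proof of Theorem~\ref{thm:crit}.
\end{proof}

\appendix
\section{Standard tools}
We use the \emph{box-crossing property} \cite{Al}, \cite[Theorem 1.1(ii)]{ATT}:
at $\lc$, for each $k>0$, the probability that $\cO$ crosses a $kR\times R$
rectangle from left to right is bounded away from $0$ and $1$, uniformly in
$R\ge1$. For the Harris--FKG and BK inequalities see \cite{LP,MR}.

\begin{lemma}\label{lem:rsw}
There is $\eta\in(0,1/4]$ such that the following hold at $\lc$, for
$1\le\rho\le\rho'\le R$.
\begin{enumerate}
\item[(a)] $c(\rho/R)^{1/2}\le\pi(\rho,R)\le C(\rho/R)^\eta$.
\item[(b)] $c\pi(\rho,\rho')\pi(\rho',R)\le\pi(\rho,R)\le
C\pi(\rho,\rho')\pi(\rho',R)$. Moreover, $\pi$ changes by a bounded factor if
the radii do, or if paths of the graph are replaced by paths in $\cO$.
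\item[(c)] The probability that the interior of $\cO$ contains no circuit in
$\Lambda_R$ surrounding $\Lambda_\rho$ is at most $C(\rho/R)^\eta$.
\end{enumerate}
\end{lemma}

These are the usual consequences of the box-crossing property. Circuits in
separated annuli give (c) and the upper bound in (a). Gluing with circuits, and
independence of separated regions, give (b). For the lower bound in (a), a
crossing of a square of side $4R$ produces two disjoint arms from one of
$O(R/\rho)$ boxes on its middle line, and the BK inequality applies.

Let $\Xi$ be a Poisson process with intensity measure $\mu$. For square
integrable functionals, with $F_k=\EE D_{x_1}\cdots D_{x_k}F$, the Fock space
isometry \cite[Chapter 18]{LP} states that
\begin{equation}\label{eq:fock}
 \EE[FG]=\sum_{k\ge0}\frac1{k!}\int F_kG_k\,d\mu^k .
\end{equation}

\begin{lemma}[Revealment \cite{SS,LPY}]\label{lem:reveal}
Suppose that $\mu$ is finite and that the underlying space is divided into
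finitely many blocks. An algorithm, which may use independent extra randomness,
reveals $\Xi$ in one block at a time and outputs $h\in\{0,1\}$. Let $Z$ be the
union of the revealed blocks, and let $h_k$ be the expected $k$th difference of
$\EE[h\mid\Xi]$. Then for every measurable set $Y$ and every $k\ge1$,
\[
 \frac1{k!}\int_{Y^k}h_k^2\,d\mu^k\le k\,\EE h\,\sup_{y\in Y}\PP[y\in Z].
\]
\end{lemma}

\begin{proof}
Call the left side $W$ and the supremum $\delta$. Let $G$ be the element of the
$k$th chaos whose $k$th difference is $h_k\one_{Y^k}$. Then
$\EE[hG]=\EE G^2=W$. Let $\mathcal T$ record the extra randomness and all that
is revealed. Given $\mathcal T$, the process $\Xi$ is still Poisson outside
$Z$. By \eqref{eq:fock}, the conditional variance of $G$ is at least
$\frac1{k!}\int_{(Y\setminus Z)^k}h_k^2\,d\mu^k$, which has mean at least
$(1-k\delta)W$. Thus $\EE[\EE[G\mid\mathcal T]^2]\le k\delta W$. Since $h$ is
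$\mathcal T$-measurable, $W^2\le\EE h\cdot k\delta W$.
\end{proof}

\begin{lemma}[Moment bound]\label{lem:moment}
Give the points of $\Xi$ independent uniform times in $[0,1]$, and let $\Xi_u$
consist of those with time at most $u$. For bounded $F$ put
$D_u(y)=\EE[D_yF\mid\Xi_u]$ and $V_u=(\int D_u^2\,d\mu)^{1/2}$. If $q\ge2$ is
even and $\|\sup_y|D_u(y)|\|_q\le B$ for all $u$, then
\[
 \|F-\EE F\|_q^2\le q^2B^2+eq\int_0^1\|V_u\|_q^2\,du .
\]
\end{lemma}

\begin{proof}
First let $\mu$ be finite. The martingale $M_u=\EE[F\mid\Xi_u]-\EE F$ jumps by
$D_u(y)$ at rate $\mu(dy)$. Put $x(u)=\|M_u\|_q$. By Taylor's formula and
H\"older's inequality,
\[
 (x^q)'=\EE\int\big((M_u+D_u)^q-M_u^q-qM_u^{q-1}D_u\big)d\mu
 \le\frac{q^2}2(x+B)^{q-2}\|V_u\|_q^2 .
\]
So $(x^2)'\le eq\|V_u\|_q^2$ whenever $x>qB$, which proves the bound. For
$\sigma$-finite $\mu$, apply it to the conditional expectations of $F$ given
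the points in sets of finite measure, use Jensen's inequality, and pass to the
limit.
\end{proof}

\begin{lemma}[Lower tails]\label{lem:tail}
Let $S$ be a sum of independent nonnegative variables $X_i$, and let
$v=\sum_i\EE X_i^2$. Alternatively, let $S=\sum_{y\in\Xi}\Psi(y)$ with
$\Psi\ge0$, and let $v=\int\Psi^2d\mu$. In both cases
$\PP[S\le\EE S-x]\le\exp(-x^2/(2v))$ for $x\ge0$.
\end{lemma}

This is the Chernoff bound obtained from $e^{-y}\le1-y+y^2/2$ for $y\ge0$.

\begin{lemma}[Soft local times {\cite[Section 4]{PT}}]\label{lem:soft}
Let $Z_1,\dots,Z_n$ be independent points of $\R^2$ with densities
$g_1,\dots,g_n$. They can be coupled with i.i.d.\ mean one exponential
variables $\xi_i$ and a Poisson process of unit intensity on
$\R^2\times\R_+$ so that $\{Z_1,\dots,Z_n\}$ is the set of first coordinates of
the Poisson points $(y,v)$ with $v\le\sum_i\xi_ig_i(y)$.
\end{lemma}

\end{document}
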